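\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\IQ}{\mathrm{IQ}}
\newcommand{\IQb}{\overline{\mathrm{IQ}}}
\newcommand{\Orth}{\mathrm{Orth}}
\newcommand{\naive}{\mathrm{naive}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cIb}{\overline{\mathcal I}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fs}{\mathfrak s}
\newcommand{\Aff}{\mathbb A}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title[Singularities of isotropic Quot schemes]{On the singularities of isotropic Quot schemes of orthogonal bundles}
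\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The maximal isotropic subbundles of given degree in an orthogonal bundle of even rank on a curve are naturally compactified by their closure in a Quot scheme. This closure is in general much smaller than the locus cut out by the isotropy condition, and it need not be a local complete intersection. We prove, in characteristic zero, that it is normal and Gorenstein for every orthogonal bundle once the degree is sufficiently negative. For very stable bundles, such as the trivial bundle on the projective line, we prove this in every degree and show that the singularities are terminal.
\end{abstract}

\maketitle

\section{Introduction}

Quot schemes compactify the spaces of subbundles of a vector bundle on a curve. When the bundle is trivial these are spaces of maps to a Grassmannian, and the Quot scheme is one of the standard tools for counting such maps. For orthogonal Grassmannians one passes to the locus of isotropic subsheaves. This locus has extraneous components, so the compactification of real interest is a closure inside it. The subject of this paper is the local structure of that closure.

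Let $C$ be a smooth projective connected curve of genus $g_C$ over an algebraically closed field $k$ of characteristic $0$, and fix a line bundle $L$ on $C$. An \emph{orthogonal bundle} is a vector bundle $V$ with a nondegenerate symmetric form $V\otimes V\to L$. Suppose that $V$ has rank $2n\geq 4$. Inside the Quot scheme of $V$ we have
\[
   \IQ^\circ_e(V)\subset \IQb_e(V)\subset \IQ_e(V).
\]
Here $\IQ_e(V)$ parametrizes isotropic subsheaves $E\subset V$ of rank $n$ and degree $e$, the open subscheme $\IQ_e^\circ(V)$ is where $E$ is a subbundle, and $\IQb_e(V)$ is the scheme-theoretic closure of $\IQ^\circ_e(V)$. The expected dimension is
\[
   I(e):=\chi\bigl(\textstyle\bigwedge^2E^\vee\otimes L\bigr)=-(n-1)e+\binom n2(\deg L+1-g_C).
\]

For the trivial bundle on $\PP^1$, Kresch and Tamvakis \cite{KT} found that $\IQ_e(V)$ has components of excess dimension, and they computed the quantum cohomology of the orthogonal Grassmannian on a smaller reduced subscheme. Cheong, Choe, and Hitching \cite{CCH} then studied $\IQb_e(V)$ for arbitrary $C$ and $V$. For $e\ll0$ they determined its irreducible components and characterized its boundary points. These results leave open the basic questions of whether $\IQb_e(V)$ is normal and whether it is Cohen--Macaulay. As far as we know, neither has been answered even for the trivial bundle on $\PP^1$. Our main result answers both.

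\begin{thm}\label{t:main}
Let $V$ be any orthogonal bundle of rank $2n\geq4$. For $e\ll0$, the scheme $\IQb_e(V)$ is normal and Gorenstein, and it has pure dimension $I(e)$ if it is nonempty. If $V$ varies in a family over a base of finite type, then the bound on $e$ can be chosen uniformly, and the schemes $\IQb_e(V)$ are the fibers of a flat family.
\end{thm}

More is true at most points. Write $\overline E$ for the saturation of $E$ in $V$, and call $\overline E$ \emph{unobstructed} if $H^1(C,\bigwedge^2\overline E{}^\vee\otimes L)=0$.

\begin{thm}\label{t:terminal}
For any $V$ and $e$, the scheme $\IQb_e(V)$ is normal and Gorenstein, with terminal and hence rational singularities, near every point $E$ such that $\overline E$ is unobstructed. This applies to all points if $V$ is very stable, i.e.\ if $\so(V)\otimes K_C$ has no nonzero nilpotent section. In particular it applies to the trivial bundle on $\PP^1$.
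\end{thm}

Analogous theorems are known for Drinfeld's spaces of quasi-maps to flag varieties, by work of Braverman--Finkelberg \cite{BF} and Kato \cite{Ka}. They concern a different compactification. A quasi-map to the orthogonal Grassmannian records only the multiplicities of its defect, whereas a point of $\IQb_e(V)$ records the whole quotient $\overline E\to\overline E/E$.

Both theorems come from a statement about matrices. Let $Q=k^{2m}$. Let $Z_m^\circ$ be the variety of pairs $(X,\beta)$ consisting of a nondegenerate alternating form $\beta$ on $Q$ and a $\beta$-self-adjoint operator $X$. Let $Z_m$ be its closure in $\End(Q)\times\bigwedge^2Q^*$.

\begin{thm}\label{t:matrix}
The variety $Z_m$ is normal and Gorenstein, with terminal singularities.
\end{thm}

The difficulty is normality. The self-adjointness equations do not define $Z_m$, since they also hold on the locus $\beta=0$, which has larger dimension. We therefore work without equations. We expand a function on the normalization along a maximal degeneration of $\beta$, and we show that its leading term is the leading term of a polynomial in $X$ and in Pfaffians. A filtration of this kind is used for Coulomb branches in \cite{BFN}. To identify the possible leading terms we use the quiver construction of Kraft and Procesi \cite{KP}.

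The paper is organized as follows. In \S\ref{s:moduli} we show that $Z_m$ is a local model for the closure, which reduces Theorem \ref{t:terminal} to Theorem \ref{t:matrix}. In \S\ref{s:matrix} we resolve the singularities of $Z_m$ and reduce Theorem \ref{t:matrix} to Proposition \ref{p:normal}, which we prove in \S\ref{s:proof}. In \S\ref{s:global} we deduce Theorem \ref{t:main}. In \S\ref{s:remarks} we give an example and indicate what we have not proved.

\subsection*{Notation}
A \emph{Lagrangian} is an isotropic subbundle of half the rank. For a Lagrangian $F\subset V$ we put $\fu_F:=\bigwedge^2F\otimes L^{-1}\subset\so(V)$. This is the nilradical of the stabilizer of $F$. By Serre duality, $F$ is unobstructed if and only if $H^0(\fu_F\otimes K_C)=0$. In particular every Lagrangian in a very stable bundle is unobstructed.

Two pointed schemes or stacks are \emph{smoothly equivalent} if some pointed scheme maps smoothly to both. The properties normal, Gorenstein, and terminal are invariant under smooth equivalence.

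\section{The moduli problem}\label{s:moduli}

\subsection{The universal closure}
Let $\Orth$ be the stack of orthogonal bundles of rank $2n$. Let $\cI\to\Orth$ be the stack with fibers $\IQ_e(V)$, let $\cI^\circ\subset\cI$ be the locus of subbundles, and let $\cIb$ be the scheme-theoretic closure of $\cI^\circ$.

Deformations of $V$, and of a pair $(V,E)\in\cI^\circ$, are controlled by $\so(V)$ and by the stabilizer of $E$ in $\so(V)$, respectively. The quotient of these two bundles is $\bigwedge^2E^\vee\otimes L$. Since $C$ is a curve, $\Orth$ and $\cI^\circ$ are smooth, and their dimensions differ by $I(e)$. Moreover $\cI^\circ\to\Orth$ is smooth at the unobstructed Lagrangians.

The fiber $\cIb_V$ of $\cIb$ over $V$ contains $\IQb_e(V)$, but a priori it may be larger.

\subsection{A transversal Lagrangian}
Let $\cZ$ be the stack of triples $(V,F,E)$, where $(V,E)\in\cI$ and $F\subset V$ is a Lagrangian such that $E\to N:=V/F$ is injective on each fiber of the family of curves. This is a form of the parabolic Zastava construction of \cite{BFGM}.

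Let $\cP$ be the stack of pairs $(T,b)$ of the following kind over a scheme $S$. First, $T$ is a coherent sheaf on $C_S$ which is finite and flat over $S$. Its $0$th Fitting ideal defines a relative Cartier divisor $D$. Second, $b$ is a map $\bigwedge^2T\to L(D)/L$, the exterior power being taken over $\cO_{C_S}$.

\begin{lem}\label{l:zastava}
To give a point of $\cZ$ is to give $(T,b)\in\cP$, a vector bundle $N$ of rank $n$, and a surjection $N\to T$ whose kernel $E$ has degree $e$. On geometric points, $\overline E/E$ is the radical of $b$. The resulting morphism $\cZ\to\cP$ is smooth.
\end{lem}

\begin{proof}
Given $(V,F,E)$, put $T=N/E$. The form identifies $F$ with $N^\vee\otimes L$. Away from $D$, the subsheaf $E$ is an isotropic splitting of $V\to N$, with poles along $D$ bounded by $D$. Locally choose a regular isotropic splitting. The difference of the two splittings is an alternating map $s\colon N\to F(D)$, well defined modulo regular alternating maps. Since $s(E)\subset F$, it induces a form $b$ on $T$.

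Conversely, given $(T,b)$ and $N\to T$, put $F=N^\vee\otimes L$ and locally lift $b$ to an alternating map $s\colon N\to F(D)$. The subsheaf
\[
   V:=F+\{\,(s(u),u)\mid u\in N\,\}\subset (F\oplus N)(D)
\]
is independent of the lift. The hyperbolic form makes it an orthogonal bundle, and it contains $F$ and $0\oplus E$. The two constructions are mutually inverse.

On a geometric fiber we have $\overline E=\{u\in N\mid s(u)\in F\}$, which gives the second assertion. The last assertion holds because the stack of bundles $N$ is smooth, and the surjections $N\to T$ form an open subset of a vector bundle.
\end{proof}

Let $(V,F,E)$ be a $k$-point of $\cZ$. At the generic point of $C$ we have $V=E\oplus F$, and hence $\so(V)=\fu_{\overline E}\oplus\fl\oplus\fu_F$ with $\fl\cong\mathfrak{gl}(E)$. Put
\[
   H:=H^0(\so(V)\otimes K_C)\quad\text{and}\quad H_E:=H^0(\fu_{\overline E}\otimes K_C).
\]

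\begin{lem}\label{l:F}
For every $k$-point $(V,E)$ of $\cI$, one can choose $F$ so that every $\varphi\in H$ with vanishing $\fl$-component lies in $H_E$. Any such $F$ is unobstructed.
\end{lem}

\begin{proof}
Choose a dense affine open $U\subset C$ on which $E$ is a subbundle with a Lagrangian complement $F_0$. Let $\varphi_0$ and $\varphi_-$ be the components of $\varphi$ in $\fl$ and $\fu_{F_0}$ for this complement. For $\gamma\in\fu_E$, the $\fl$-component of $\varphi$ relative to $\exp(\gamma)F_0$ is identified with $\varphi_0-[\gamma,\varphi_-]$.

If $\varphi\notin H_E$, then $(\varphi_0,\varphi_-)$ is nonzero at almost all $p\in U$. At such a point there is $\gamma_p$ with $\varphi_0(p)-[\gamma_p,\varphi_-(p)]\neq0$, because $n\geq2$. Since $H$ is finite-dimensional, we can find finitely many distinct points $p$ and elements $\gamma_p$ such that the linear conditions $\varphi_0(p)=[\gamma_p,\varphi_-(p)]$ cut out $H_E$ in $H$. Choose a section $\gamma$ on $U$ with these values, and let $F$ be the Lagrangian extending $\exp(\gamma)F_0$.

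A section of $\fu_F\otimes K_C$ has vanishing $\fl$-component. So it lies in $H_E$, and therefore it is zero.
\end{proof}

\subsection{The local model}

\begin{prop}\label{p:model}
Let $(V,E)$ be a $k$-point of $\cIb$. There are an integer $m\geq0$ and a point $(X,\beta)\in Z_m$ with the following properties.
\begin{enumerate}
\item The stack $\cIb$ at $(V,E)$ is smoothly equivalent to $Z_m$ at $(X,\beta)$.
\item We have $\overline E/E\cong\ker\beta$. Here $X$ corresponds to multiplication by a function which is \'etale and injective on the support of $\overline E/E$.
\item If $\overline E$ is unobstructed, then $\cIb\to\Orth$ is flat at $(V,E)$, the schemes $\cIb_V$ and $\IQb_e(V)$ coincide near $E$, and they are smoothly equivalent to $Z_m$ at $(X,\beta)$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $F$ as in Lemma \ref{l:F}, and let $(T,b)$ be the image of $(V,F,E)$ in $\cP$. The stack $\cZ$ is open in the product over $\Orth$ of $\cI$ and the stack of Lagrangians. Since $F$ is unobstructed, $\cZ\to\cI$ is smooth at $(V,F,E)$.

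Let $d$ be the length of $T$. Near the support of $T$, trivialize $L$ and choose an \'etale function $z$ which is injective on this support. Pushing forward along $z$ identifies infinitesimal deformations of $T$ with those of a $d$-dimensional vector space with an operator $X$. Duality for the finite flat divisor $D$ identifies $b$ with the alternating form $\beta=\sum\operatorname{Res}(b\,dz)$. The $\cO_C$-bilinearity of $b$ becomes
\[
   \beta(Xu,v)=\beta(u,Xv).
\]
Let $Z^\naive\subset\End(k^d)\times\bigwedge^2(k^d)^*$ be the scheme defined by these equations. We have obtained a smooth morphism from a neighborhood of $(T,b)$ in $\cP$ to $[Z^\naive/GL_d]$.

By Lemma \ref{l:zastava}, the inverse image of $\cI^\circ$ in $\cZ$ is the locus where $\beta$ is nondegenerate. Scheme-theoretic closure commutes with smooth base change. Hence $d=2m$ is even, and $\cIb$ and $Z_m$ have the same inverse image near $(V,F,E)$. This proves (1) and (2).

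Now suppose that $H_E=0$. We claim that $\cZ\to\cP\times\Orth$ is smooth at $(V,F,E)$. Both sides are smooth over $\cP$. So it suffices to show that the first-order deformations of $N\to T$ with $(T,b)$ fixed induce all classes in $H^1(\so(V))$.

Let $p$ be a point outside the support of $T$. Regluing $N$ at $p$ by a principal part in $\End(N)=\fl$ reglues $V$ by the same principal part. By Serre duality, an element of $H$ which annihilates all of the resulting classes has vanishing $\fl$-component. It is zero by Lemma \ref{l:F}, and the claim follows.

The claim gives flatness. It also shows that the fiber $\cZ_V$ is smooth over both $\IQ_e(V)$ and $[Z^\naive/GL_{2m}]$ at our point. Near this point, $\cIb_V$ and $\IQb_e(V)$ both pull back to the inverse image of $Z_m$. This proves (3).
\end{proof}

Part (3) shows that Theorem \ref{t:matrix} implies Theorem \ref{t:terminal}.

\section{The variety $Z_m$}\label{s:matrix}

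Fix $m\geq1$, and write $Z=Z_m$ and $Z^\circ=Z_m^\circ$. The group $G=GL(Q)$ acts by
\[
   g\cdot(X,\beta)=(gXg^{-1},\ (g^{-1})^{\mathrm T}\beta g^{-1}).
\]
The map $(X,\beta)\mapsto(\beta,\beta X)$ identifies $Z^\circ$ with an open subset of $\bigwedge^2Q^*\times\bigwedge^2Q^*$. So $Z$ is irreducible of dimension $4m^2-2m$.

\subsection{A resolution}\label{ss:resolution}
We divide all matrices into $2\times2$ blocks. Let $J=\bigl(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\bigr)$. For a $2\times2$ matrix $A$, put $A^\dagger=J^{-1}A^{\mathrm T}J$. For $t\in\Aff^m$, put
\[
   y_i:=t_1\cdots t_i\quad\text{and}\quad\beta_t:=\diag(y_1J,\dots,y_mJ).
\]
Let $\fs$ be the space of block lower triangular matrices $\xi$ whose diagonal blocks are scalars $x_1,\dots,x_m$. For $\xi\in\fs$, let $\xi_t$ agree with $\xi$ on and below the diagonal, and let it have the blocks
\[
   (\xi_t)_{ij}=t_{i+1}\cdots t_j\,\xi_{ji}^\dagger=(y_j/y_i)\,\xi_{ji}^\dagger\qquad(i<j).
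\]
When all $t_i$ are nonzero, the $\xi_t$ are exactly the $\beta_t$-self-adjoint operators. We obtain a dominant morphism
\[
   \psi\colon G\times\fs\times\Aff^m\to Z,\qquad(g,\xi,t)\mapsto g\cdot(\xi_t,\beta_t).
\]

Let $M$ be the closure of $Z^\circ$ in
\[
   Z\times\prod_{j=1}^{m-1}\PP\bigl(\textstyle\bigwedge^{2j}Q^*\bigr),
\]
embedded by means of the powers $\beta^{\wedge j}$. The projection $\pi\colon M\to Z$ is projective, and it is an isomorphism over $Z^\circ$. The next lemma is the standard chart on the variety of complete skew forms \cite{DP}, together with the chart on the logarithmic cotangent bundle used by Knop \cite{Kn}. Let $U\subset G$ be the group of block upper triangular matrices with identity diagonal blocks.

\begin{lem}\label{l:chart}
The map $(u,\xi,t)\mapsto\psi(u^{-1},\xi,t)$ lifts to an open immersion $U\times\fs\times\Aff^m\to M$. The $G$-translates of its image cover $M$. In particular $M$ is smooth and $\psi$ is surjective.
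\end{lem}

\begin{proof}
Let $\Omega$ be the open subset of the ambient product on which the $j$th projective coordinate vector $\omega_j$ has nonzero coefficient at $e_1^*\wedge\dots\wedge e_{2j}^*$, for each $j$. Normalize these coefficients to be $1$. The translates of $\Omega$ cover the product, since each $\bigwedge^{2j}Q^*$ is irreducible under $G$.

The vector $\beta_t^{\wedge j}/(j!\,y_1\cdots y_j)$ is polynomial in $t$. So our map lifts to a morphism into $\Omega$. We recover its arguments by regular functions on $\Omega$, as follows.
\begin{itemize}
\item For $l>2j$, the entries $u_{2j,l}$ and $-u_{2j-1,l}$ are the coefficients of $\omega_j$ at the index sets $\{1,\dots,2j-1,l\}$ and $\{1,\dots,2j-2,2j,l\}$.
\item We have $t_1=\beta(e_1,e_2)$. The number $t_{j+1}$ is the coefficient of $(u^{-1})^*\omega_j$ at $\{1,\dots,2j-2,2j+1,2j+2\}$.
\item The matrix $\xi$ is read off from $uXu^{-1}$.
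\end{itemize}
Thus the lift is a closed immersion into $\Omega$. Its image lies in $M$ and has the same dimension as $M$, so the image is $M\cap\Omega$.
\end{proof}

\subsection{The radical of $\beta$}
Let $Y_r\subset\End(k^{2r})$ be the set of operators which preserve a flag with $2$-dimensional graded pieces and act on each piece by a scalar. It is closed, because flag varieties are proper.

\begin{lem}\label{l:radical}
If $(X,\beta)\in Z$, then $X\in Y_m$. If $\dim\ker\beta=2r$, then $X|_{\ker\beta}\in Y_r$.
\end{lem}

\begin{proof}
On $Z^\circ$, the characteristic polynomial of $X$ is the square of $q(\tau)=\Pf(\beta(\tau-X))/\Pf(\beta)$. On a nonempty open subset $q$ has distinct roots. There the generalized eigenspaces of $X$ are orthogonal symplectic planes, and a self-adjoint operator on such a plane is scalar. This gives the first assertion.

For the second we may assume that $(X,\beta)=(\xi_t,\beta_t)$ and $r>0$. Let $j$ be the least index with $t_j=0$. Then $\ker\beta$ is spanned by the last $r=m-j+1$ blocks. The restriction of $X$ to it is a matrix of the same form as $\xi_t$, with parameters $t_{j+1},\dots,t_m$. So the first assertion, for $Z_r$, applies to it.
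\end{proof}

For $(V,E)\in\cIb$, this lemma and Proposition \ref{p:model}(2) show that $\overline E/E$ has a filtration with graded pieces of the form $\cO_p^{\oplus2}$, $p\in C$; compare \cite{CCH}.

\subsection{Reduction to normality}

\begin{prop}\label{p:normal}
The variety $Z$ is normal.
\end{prop}

We postpone the proof to \S\ref{s:proof}.

\begin{proof}[Proof of Theorem \ref{t:matrix}]
The complement of $Z^\circ$ in $M$ is the zero locus of $\Pf(\beta)$. Its components are $G$-stable, so each meets the chart of Lemma \ref{l:chart}. There $\Pf(\beta)=y_1\cdots y_m$. Thus the components are $m$ prime divisors $D_j$, given in the chart by $t_j=0$.

For $j<m$ the divisor $D_j$ is $\pi$-exceptional. Indeed, at a general point of $D_j$ the operator $X\in Y_m$ has $m$ distinct eigenvalues, and so it is diagonalizable with $2$-dimensional eigenspaces. Such operators form a variety of dimension $4m^2-3m$. The eigenspaces are $\beta$-orthogonal, and $\beta$ has rank $2j-2$. Hence
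\[
   \dim\pi(D_j)\leq4m^2-3m+j-1\leq\dim Z-2.
\]
Since $\Pf(\beta)$ vanishes on a divisor of $Z$, the remaining divisor $D_m$ is not exceptional.

Put $\beta'=\beta X$, and consider the nowhere vanishing form
\[
   \omega:=\Pf(\beta)^{3-4m}\,d\beta\wedge d\beta'
\]
of top degree on $Z^\circ$. It is $U$-invariant, so we may compute it in the chart at $u=1$. The block $(i,j)$ of $d\beta$ is $y_iJ\,du_{ij}$ for $i<j$, and it is $J\,dy_i$ for $i=j$. Modulo $du$ and $dy$, the block $(j,i)$ of $d\beta'$ is $y_jJ\,d\xi_{ji}$ for $j>i$, and it is $y_iJ\,dx_i$ for $i=j$. So $y_i$ occurs in the Jacobian with exponent $4(m-i)+4(i-1)+1=4m-3$. Therefore
\[
   \omega=\pm\,du\wedge dy\wedge d\xi=\pm\prod_{j=1}^mt_j^{m-j}\;du\wedge dt\wedge d\xi .
\]
In particular $\omega$ has no zero or pole along $D_m$. Since $Z$ is normal, $\omega$ generates its canonical sheaf. Thus $K_Z=0$ and
\[
   K_M=\sum_{j<m}(m-j)D_j.
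\]
Every exceptional divisor has positive coefficient, so $Z$ is terminal. By Elkik's theorem \cite{El} its singularities are rational, and hence Cohen--Macaulay. As $K_Z$ is Cartier, $Z$ is Gorenstein.
\end{proof}

\section{Proof of Proposition \ref{p:normal}}\label{s:proof}

Let $R$ be the coordinate ring of $Z$ and let $\widetilde R$ be its normalization. Both are graded by the degree in $\beta$. We show that every homogeneous $f\in\widetilde R$ lies in $R$, by induction on a leading exponent.

\subsection{Leading terms}
Let $f\in\widetilde R$ be nonzero and homogeneous of degree $d$. Then $f$ is regular on $Z^\circ$. The function $f\circ\psi$ is integral over the coordinate ring of the smooth variety $G\times\fs\times\Aff^m$, so it is regular there. We expand it as a finite sum
\[
   f\circ\psi=\sum_{a\in\mathbb Z^m}f_a(g,\xi)\,y^a,\qquad a_1+\dots+a_m=d.
\]
The \emph{leading exponent} of $f$ is the lexicographically largest $a$ with $f_a\neq0$, and this $f_a$ is the \emph{leading coefficient}. Note that multiplication by $t_j=y_j/y_{j-1}$, for $j\geq2$, lowers exponents in this order.

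Let $P\subset G$ be the group of block lower triangular matrices, and let $P^u$ be its unipotent radical. For $a\in\mathbb Z^m$, let $\Gamma_a$ be the space of regular functions $\phi$ on $G\times\fs$ such that
\[
   \phi(gp^{-1},p\xi p^{-1})=\prod_i\det(p_{ii})^{a_i}\cdot\phi(g,\xi)\qquad(p\in P).
\]
It is a module over $k[x]=k[x_1,\dots,x_m]$. Let $\phi^\flat(g,x)$ denote the restriction of $\phi$ to block diagonal $\xi$. The map $\phi\mapsto\phi^\flat$ is injective on $\Gamma_a$, because every $\xi$ with distinct $x_i$ is $P^u$-conjugate to its diagonal.

We regard $S_m$ as the group of block permutation matrices. Let $W_a\subset S_m$ be the stabilizer of $a$.

\begin{lem}\label{l:leading}
Let $a$ be the leading exponent of $f$. Then $f_a\in\Gamma_a$, we have $a_1\geq\dots\geq a_m\geq0$, and
\begin{equation}\label{e:sym}
   f_a^\flat(gw^{-1},wx)=f_a^\flat(g,x)\qquad(w\in W_a).
\end{equation}
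\end{lem}

\begin{proof}
A block diagonal $p$ carries $(\xi_t,\beta_t)$ to $((p\xi p^{-1})_{t'},\beta_{t'})$, where $y_i'=y_i/\det(p_{ii})$. This gives the transformation rule for such $p$.

Next let $\nu\in\operatorname{Lie}P^u$. Complete it to a matrix $\nu_t$ by putting the blocks $-t_{i+1}\cdots t_j\,\nu_{ji}^\dagger$ in the positions $(i,j)$ with $i<j$. For general $t$, the matrix $\nu_t$ lies in the symplectic Lie algebra of $\beta_t$. Hence $[\nu_t,\xi_t]=\eta_t$ for some $\eta\in\fs$. This $\eta$ depends polynomially on $t_2,\dots,t_m$ and has constant term $[\nu,\xi]$.

The vector field $(-g\nu_t,\eta,0)$ is tangent to the fibers of $\psi$, so it kills $f\circ\psi$. Taking the coefficient of $y^a$, we find that $(-g\nu,[\nu,\xi])$ kills $f_a$. Thus $f_a$ is $P^u$-invariant, and $f_a\in\Gamma_a$. In particular $f_a^\flat\neq0$.

Now consider the morphism
\[
   \theta\colon G\times\Aff^m\times\Aff^m\to Z,\qquad(g,x,y)\mapsto g\cdot\bigl(\diag(x_iI_2),\diag(y_iJ)\bigr).
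\]
The function $f\circ\theta=\sum_cf_c^\flat\,y^c$ is regular, again by integrality. So only exponents $c$ with nonnegative entries occur in it. It is also invariant under $(g,x,y)\mapsto(gw^{-1},wx,wy)$ for $w\in S_m$. Hence its set of exponents is $S_m$-stable, and the largest element $a$ of this set is weakly decreasing. The same invariance gives \eqref{e:sym}.
\end{proof}

\subsection{Determinants and Pfaffians}
From now on let $a_1\geq\dots\geq a_m\geq0$. Put $b_j=a_j-a_{j+1}$, with $a_{m+1}=0$. On $G\times\fs$, put $X_0=g\xi g^{-1}$, and let $\rho_j\colon Q\to k^{2j}$ be $g^{-1}$ followed by projection to the first $2j$ coordinates. By a \emph{determinant of level $j$} we mean a function
\begin{equation}\label{e:det}
   \det\bigl(\rho_jX_0^{l_1}v_1,\dots,\rho_jX_0^{l_{2j}}v_{2j}\bigr),\qquad v_s\in Q,\ l_s\geq0.
\end{equation}
Consider the products formed from a polynomial in the entries of $X_0$ and, for each $j$, exactly $b_j$ determinants of level $j$. Let $\Delta_a\subset\Gamma_a$ be their span.

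\begin{lem}\label{l:lift}
Every nonzero element of $\Delta_a$ is the leading coefficient of a homogeneous element of $R$ with leading exponent $a$.
\end{lem}

\begin{proof}
For $w_1,\dots,w_{2j}\in Q$, the Pfaffian of the matrix $(\beta_t(w_r,w_s))$ equals
\[
   \sum_{\#I=j}\ \prod_{i\in I}y_i\cdot\det\nolimits_I(w_1,\dots,w_{2j}),
\]
where $\det_I$ is the minor in the blocks indexed by $I$. Moreover $\xi_t\equiv\xi$ modulo $t_2,\dots,t_m$. So the element $\Pf\bigl(\beta(X^{l_r}v_r,X^{l_s}v_s)\bigr)_{r,s}$ of $R$ pulls back under $\psi$ to $y_1\cdots y_j$ times \eqref{e:det}, plus lower terms. Similarly a polynomial in $X$ pulls back to the same polynomial in $X_0$, plus lower terms. Now take products and sums.
\end{proof}

\begin{lem}\label{l:stable}
The space $\Delta_a$ is stable under multiplication by $k[x]^{W_a}$.
\end{lem}

\begin{proof}
The ring $k[x]^{W_a}$ is generated by the power sums $x_1^r+\dots+x_j^r$, where $j=m$ or $b_j>0$. For $j=m$ the power sum is $\frac12\tr X_0^r$.

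If $b_j>0$, then each product spanning $\Delta_a$ has a factor \eqref{e:det} of level $j$. We have $\rho_jX_0=\xi^{(j)}\rho_j$, where $\xi^{(j)}$ is the upper left $2j\times2j$ corner of $\xi$. The trace of $(\xi^{(j)})^r$ is twice our power sum. So twice the power sum times \eqref{e:det} is the sum over $s$ of the determinants obtained by replacing $l_s$ with $l_s+r$.
\end{proof}

\subsection{The space $\Gamma_a$}
For $1\leq j\leq m$ put $Q_j=k^{2j}$, so that $Q_m=Q$. Let $\mathbf V$ be the vector space of tuples $(A,B,x)$ consisting of linear maps
\[
   A_j\colon Q_{j+1}\to Q_j,\qquad B_j\colon Q_j\to Q_{j+1}\qquad(1\leq j<m)
\]
and a point $x\in\Aff^m$. Put $X_1=x_1$ and $X_{j+1}=x_{j+1}+B_jA_j$. Let $\mathbf M\subset\mathbf V$ be the closed subscheme defined by
\begin{equation}\label{e:quiver}
   A_jB_j=X_j-x_{j+1}\qquad(1\leq j<m).
\end{equation}
On $\mathbf M$ we have $X_jA_j=A_jX_{j+1}$. Let $\mathbf M^s\subset\mathbf M$ be the open subscheme where all $A_j$ are surjective. The group $\mathbf H=\prod_{j<m}GL(Q_j)$ acts on $\mathbf V$ and preserves $\mathbf M$ and $\mathbf M^s$.

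The fiber $\mathbf M_0$ over $x=0$ is defined by $A_1B_1=0$ and $A_jB_j=B_{j-1}A_{j-1}$. It is the scheme attached by Kraft and Procesi to the nilpotent class with two Jordan blocks of size $m$. We use their theorem that \emph{$\mathbf M_0$ is irreducible, and the entries of these matrix equations form a regular sequence} \cite[\S3]{KP}.

\begin{lem}\label{l:extend}
Every regular function on $\mathbf M^s$ extends uniquely to $\mathbf M$.
\end{lem}

\begin{proof}
Let $\delta=\dim\mathbf M_0$. The irreducible scheme $\mathbf M_0$ meets $\mathbf M^s$, as one sees by taking $B=0$. So $\mathbf M_0\smallsetminus\mathbf M^s$ has dimension at most $\delta-1$.

The action $(A,B,x)\mapsto(\lambda A,\lambda B,\lambda^2x)$ contracts both $\mathbf M$ and $\mathbf M\smallsetminus\mathbf M^s$ to the origin. By semicontinuity, their fibers over any $x$ have dimension at most $\delta$ and $\delta-1$, respectively. It follows that $\mathbf M$ is a complete intersection of dimension $\delta+m$.

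By induction on $j$, every eigenvalue of $X_j$ is among $x_1,\dots,x_j$, since $A_jB_j$ and $B_jA_j$ have the same nonzero eigenvalues. If the $x_i$ are distinct, then \eqref{e:quiver} shows that $A_jB_j$ is invertible, and so $A_j$ is surjective. Hence $\mathbf M\smallsetminus\mathbf M^s$ lies over a hypersurface in $\Aff^m$, and it has dimension at most $\delta+m-2$. Since $\mathbf M$ is Cohen--Macaulay, the lemma follows.
\end{proof}

\begin{lem}\label{l:generate}
We have $\Gamma_a=k[x]\cdot\Delta_a$.
\end{lem}

\begin{proof}
The unit $\det g^{-1}$ is a determinant of level $m$. Dividing by its $a_m$th power, we may assume that $a_m=0$.

On $\mathbf M^s$, put $\sigma_j=A_j\cdots A_{m-1}\colon Q\to Q_j$ and $X=X_m$. The kernels of the $\sigma_j$ form an $X$-stable flag, and $X$ acts on its graded pieces by the scalars $x_j$. Conversely, such an operator and flag, together with identifications of the quotients of $Q$ with the $Q_j$, determine the $A_j$ and $B_j$ uniquely. Thus $\mathbf M^s$ is a principal $\mathbf H$-bundle over $G\times^P\fs$.

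Locally on $\mathbf M^s$, choose $g\in G$ with $\ker\rho_j=\ker\sigma_j$ for all $j$. Then $\xi=g^{-1}Xg$ lies in $\fs$, and $\sigma_j=h_j\rho_j$ with $h_j\in GL(Q_j)$. For $\phi\in\Gamma_a$, the function
\[
   \widehat\phi:=\phi(g,\xi)\prod_{j<m}\det(h_j)^{b_j}
\]
does not depend on $g$. It is a semi-invariant of $\mathbf H$ of weight $\prod\det^{b_j}$, and it determines $\phi$. By Lemma \ref{l:extend} it extends to $\mathbf M$. Since $\mathbf H$ is linearly reductive, it then lifts to a semi-invariant of the same weight on $\mathbf V$.

We apply the first fundamental theorem for the general linear groups \cite{We}. All $b_j$ are nonnegative. So after polarization, such a semi-invariant is a combination of complete contractions of the $A_j$ and $B_j$ with $b_j$ volume forms on $Q_j$ for each $j$, and no dual volume forms occur. In other words, it is a $k[x]$-linear combination of products of the following factors, where a \emph{path} is a composite of maps $A_i$ and $B_i$:
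\begin{itemize}
\item traces of closed paths;
\item matrix entries of paths from $Q$ to $Q$;
\item for each $j<m$, exactly $b_j$ determinants $\det(\gamma_1v_1,\dots,\gamma_{2j}v_{2j})$, where $v_s\in Q$ and $\gamma_s$ is a path from $Q$ to $Q_j$.
\end{itemize}

On $\mathbf M^s$ we have $A_{j-1}\sigma_j=\sigma_{j-1}$ and $B_j\sigma_j=\sigma_{j+1}(X-x_{j+1})$. By induction on the length, every path from $Q$ to $Q_j$ has the form $\sigma_jh(X)$, where $h$ is a polynomial with coefficients in $k[x]$. Since $\sigma_j$ is surjective, every closed path at $Q_j$ has the form $h(X_j)$. Its trace is $2\sum_{i\leq j}h(x_i)\in k[x]$.

Thus $\widehat\phi$ is a $k[x]$-linear combination of products of entries of $X$ and of $b_j$ determinants $\det(\sigma_jX^{l_s}v_s)_s$ for each $j$. These products correspond to the products spanning $\Delta_a$.
\end{proof}

\subsection{Proof of Proposition \ref{p:normal}}
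Let $f\in\widetilde R$ be nonzero and homogeneous of degree $d$, with leading exponent $a$. By Lemmas \ref{l:leading} and \ref{l:generate},
\[
   f_a=\sum_\nu s_\nu(x)\,\delta_\nu,\qquad s_\nu\in k[x],\ \delta_\nu\in\Delta_a.
\]
The function $f_a^\flat$ satisfies \eqref{e:sym}. So does each $\delta_\nu^\flat$, by Lemmas \ref{l:lift} and \ref{l:leading}. Restrict the identity to block diagonal $\xi$ and average it over $W_a$. Since restriction is injective on $\Gamma_a$, we find that the identity remains true when each $s_\nu$ is replaced by its average. Then $f_a\in\Delta_a$ by Lemma \ref{l:stable}.

By Lemma \ref{l:lift} there is $f'\in R$ of degree $d$ with the same leading exponent and leading coefficient as $f$. So $f-f'$ is zero or has a smaller leading exponent. By Lemma \ref{l:leading}, leading exponents in degree $d$ are partitions of $d$, and there are finitely many of these. Hence $f\in R$ by induction.

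This proves Proposition \ref{p:normal}, and with it Theorems \ref{t:matrix} and \ref{t:terminal}.\qed

\section{Arbitrary orthogonal bundles}\label{s:global}

By Proposition \ref{p:model}(1) and Theorem \ref{t:matrix}, the stack $\cIb$ is Gorenstein everywhere. To pass to an arbitrary fiber, we show that the points with obstructed saturation have large codimension. Estimates of this type are familiar from the irreducibility theorems of \cite{PR} and \cite{CCH}.

\subsection{Obstructed Lagrangians}

\begin{lem}\label{l:bound}
For any bounded family of orthogonal bundles of rank $2n\geq0$, there is a constant $c\geq0$ such that the following hold for all $V$ in the family and all $e$.
\begin{enumerate}
\item The bundle $V$ has no Lagrangian of degree greater than $c$.
\item We have $\dim\IQ^\circ_e(V)\leq\max(n-1,0)\,|e|+c$.
\item If $n\geq2$, the obstructed locus in $\IQ_e^\circ(V)$ has dimension at most $(n-2)|e|+c$.
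\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from boundedness. We prove the rest by induction on $n$. For $n\leq1$ there are at most two Lagrangians.

Let $n\geq2$, and let $E$ be an obstructed Lagrangian. Then $\fu_E\otimes K_C$ has a nonzero section $\varphi$. The image of $\varphi\colon V\otimes K_C^{-1}\to V$ has even rank, and it generates an isotropic subbundle $W_\varphi\subset E$ of rank at least $2$.

The pairs $(V,\varphi)$, with $\varphi\in H^0(\so(V)\otimes K_C)$, form a bounded family. After stratifying it, we see that the isotropic $W_\varphi$ have bounded degree, and that the orthogonal bundles $W_\varphi^\perp/W_\varphi$ form bounded families of ranks at most $2(n-2)$. Given $\varphi$, the Lagrangian $E$ is determined by the Lagrangian $E/W_\varphi$ in $W_\varphi^\perp/W_\varphi$. So (2) in smaller rank gives (3).

The unobstructed locus is smooth of dimension $I(e)$, and (2) follows.
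\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
Let $V$ lie in a given bounded family, and let $e<0$. Let $\Sigma\subset\cIb_V$ be the constructible set of points $E$ for which $\overline E$ is obstructed.

For $E\in\Sigma$, Lemma \ref{l:radical} shows that $E$ is obtained from $\overline E$ in some number $r\geq0$ of steps. Each step consists in choosing a point of $C$ and a $2$-dimensional quotient of the fiber there, so it depends on $2n-3$ parameters. The degree of $\overline E$ is $e+2r\leq c$. Hence $2r\leq|e|+c$ and $|e+2r|\leq|e|-2r+2c$.

By Lemma \ref{l:bound}(3), the part of $\Sigma$ with a given $r$ has dimension at most
\[
   (n-2)(|e|-2r+2c)+c+(2n-3)r\ \leq\ \bigl(n-\tfrac32\bigr)|e|+c',
\]
where $c'$ depends only on the family. On the other hand, $I(e)$ is $(n-1)|e|$ plus a constant. So for $e\ll0$, uniformly in $V$,
\begin{equation}\label{e:codim}
   \dim\Sigma\leq I(e)-2.
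\end{equation}

Choose a smooth morphism from a connected smooth scheme $S$ to $\Orth$, and a point of $S$ mapping to $V$. The scheme $\cIb\times_{\Orth}S$ is Gorenstein of pure dimension $\dim S+I(e)$. The fiber $\cIb_V$ is locally cut out in it by $\dim S$ equations. So every component of $\cIb_V$ has dimension at least $I(e)$, and by \eqref{e:codim} none is contained in the closure of $\Sigma$.

Away from this closure, Proposition \ref{p:model}(3) shows that $\cIb_V$ is normal of dimension $I(e)$ and agrees with $\IQb_e(V)$. Thus $\cIb_V$ has pure dimension $I(e)$, and the local equations form a regular sequence. It follows that $\cIb_V$ is Gorenstein, and that $\cIb\to\Orth$ is flat along it.

By \eqref{e:codim}, the scheme $\cIb_V$ is regular in codimension $1$. So it is normal by Serre's criterion. It is therefore reduced, and $\IQ_e^\circ(V)$ is dense in it. Hence $\cIb_V=\IQb_e(V)$. The flat family in the theorem is the pullback of $\cIb$.\qed

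\section{Further remarks}\label{s:remarks}

\subsection{The first singularity}
We have $Z_1\cong\Aff^2$. For $m=2$, identify $\mathfrak{sl}_4$ with $\bigwedge^2k^6$ and $\bigwedge^2Q^*$ with $k^6$. For nondegenerate $\beta$, the traceless self-adjoint operators are then the bivectors $\beta\wedge v$. So a point of $Z_2$ is a trace together with a decomposable vector
\[
   X+\beta\wedge e_7\in\textstyle\bigwedge^2k^7,
\]
where $X$ now denotes the traceless part. That is, $Z_2$ is the product of $\Aff^1$ and the cone over $\mathrm{Gr}(2,7)$. This cone has codimension $10$ and needs $35$ quadratic equations at its vertex.

The vertex does occur. Let $V$ be the trivial bundle of rank at least $8$ on $\PP^1$, split as a sum $\overline E\oplus F$ of constant Lagrangians. Let $E\subset\overline E$ have quotient $\cO_p^{\oplus4}$. In the proof of Proposition \ref{p:model}, the operator $X$ is scalar and $\beta=0$. Hence $\IQb_{-4}(V)$ is not a local complete intersection at $E$.

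\subsection{What remains open}
Our proof gives generators for the coordinate ring of the normalization of $Z_m$, but it does not give the ideal of $Z_m$. So we do not obtain a description of $\IQb_e(V)$ by equations on $E$. For a bundle which is not very stable, we have not shown that the singularities at the points of $\Sigma$ are rational. Finally, we have not treated bundles of odd rank or fields of positive characteristic.

\end{document}
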